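# Tripods and rank two modules in Grassmannian cluster categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Baur, Bogdanic and Garcia Elsener on the category $\mathrm{CM}(B_{k,n})$. One describes Auslander–Reiten sequences with rank one end terms. The other attaches two rigid indecomposable modules to each real root of degree two. We view a rank two module as a closed walk in a tree, and both theorems come down to walks round a tripod. The proofs use only linear algebra over $\mathbb C[[t]]$ and work for all $(k,n)$. A short further argument classifies all rigid indecomposable modules of rank two.

## 1. Results

Fix $2\le k\le n/2$ and put $Z=\mathbb C[[t]]$, $K=\mathbb C((t))$. Dimensions are over $\mathbb C$. Labels are read modulo $n$, and an interval $[b,c]$ of integers is empty if $c<b$.

An object $M$ of the category $\mathrm{CM}(B)=\mathrm{CM}(B_{k,n})$ of Jensen, King and Su [JKS] consists of free $Z$-modules $M_i$ $(i\in\mathbb Z/n)$ of a common finite rank, and $Z$-linear maps $x_i:M_{i-1}\to M_i$, $y_i:M_i\to M_{i-1}$ with
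$$xy=yx=t,\qquad x^k=y^{n-k}.$$
It is *rigid* if $\operatorname{Ext}^1_B(M,M)=0$.

For a $k$-subset $I$, the rank one module $L_I$ has $y_i=t$ for $i\in I$ and $y_i=1$ otherwise. The indecomposable projectives are $P_i=L_{[i+1,i+k]}$. A *filtration* $I|J$ of $M$ is an exact sequence $0\to L_J\to M\to L_I\to0$. The *profile* of a rigid indecomposable module is its generic filtration [JKS, §6].

The *class* $a(M)\in\mathbb Z^n$ has entries $a_i=\dim\operatorname{coker}y_i$. It is additive on short exact sequences, and $a(L_I)$ is the indicator vector of $I$. The root system $J_{k,n}$ has simple roots $\alpha_i=e_{i+1}-e_i$ $(1\le i<n)$ and $\beta=e_1+\dots+e_k$, with quadratic form
$$q(a)=\sum a_i^2+\frac{2-k}{k^2}\Big(\sum a_i\Big)^2 .$$
The *degree* of a root $a$ is its coefficient at $\beta$, namely $\frac1k\sum a_i$.

A $k$-subset is *almost consecutive* if it consists of two separate cyclic intervals, one of which is a single element. We rotate the labels so that this element is $0$.

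**Theorem A.** *Let $2\le j\le n-k$ and $p=j+k-2$. Put*
$$I=\{0\}\cup[j,p],\qquad J=[1,k-1]\cup\{p+1\},$$
$$X=\{1\}\cup[j,p-1]\cup\{p+1\},\qquad Y=\{0\}\cup[2,k-1]\cup\{p\}.$$
*Then $\Omega L_I\cong L_J$, and there is an Auslander–Reiten sequence*
$$0\to L_I\to E\to L_J\to0$$
*in which $E$ is rigid and has a filtration $X|Y$. If $j,k\ge3$, then $E$ is indecomposable with profile $X|Y$. Otherwise*
$$E\cong L_{[1,k-1]\cup\{p\}}\oplus L_{\{0\}\cup[2,k-1]\cup\{p+1\}},$$
*and for $j=2$ the first summand is $P_0$.*

**Theorem B.** *Let $k\ge3$. The real roots of degree two are the vectors with six entries $1$, with $k-3$ entries $2$, and with all other entries $0$. Let $a$ be such a root, with its ones at $i_1<\dots<i_6$ and its twos on the set $C$. Put*
$$I=C\cup\{i_1,i_3,i_5\},\qquad J=C\cup\{i_2,i_4,i_6\}.$$
*Up to isomorphism there are exactly two indecomposable modules of class $a$. Both are rigid, and their profiles are $I|J$ and $J|I$. Each is the only indecomposable module having the respective filtration.*

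**Theorem C.** *The rigid indecomposable modules of rank two are exactly the tripod modules of §4. Their number is*
$$N_{k,n}=\sum_{d=3}^k 2\binom d3\binom n{2d}\binom{n-2d}{k-d}.$$

### Previous work

Theorem A is Theorem 1 of Baur, Bogdanic and Garcia Elsener [BBG], in the precise form given in §3.2 there. We have made the exception $k=2$ explicit. (The indecomposability criterion in their introduction is misstated, as the case $X|Y=246|135$ shows.) Their proof uses the 2-Calabi–Yau property, the Ext computations of [BB], a rigidity theorem of [GLS], the absence of loops in quivers of cluster-tilting objects, and a case analysis of lattice diagrams.

Theorem B contains Theorem 2 of [BBG], which treats $(k,n)=(3,9)$ and $(4,8)$ by listing 29 types of Auslander–Reiten tubes. The general case was conjectured there and is now known:

- Baur, Bogdanic and Li [BBL] settle indecomposability and uniqueness by computing endomorphism matrices.
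- Baur, Bogdanic, Garcia Elsener and Li [BBGL] prove that indecomposable modules whose profile forms three rectangular boxes are rigid. This gives $N_{k,n}$ as a lower bound.
- Le and Yıldırım [LY] obtain the modules of Theorem B by stretching those for $\mathrm{Gr}(3,6)$. They show that stretching preserves reachable rigid modules by induction over cluster mutations. They also give the above expression for $N_{k,n}$ and record its exactness as a conjecture.

### What is new

The main contribution is the proofs of Theorems A and B. They use none of the results just listed. In particular they need no stable categories, preprojective algebras, cluster theory, covering theory or tables of tubes. Rigidity is one dimension count (§3), and the Auslander–Reiten property is the duality between sums and intersections of lattices (§6). The two modules of Theorem B are the two ways of timing a six-step walk round a star with three edges.

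Theorem C is a by-product and is not used for A or B. I have not found its upper bound in the literature.

Several ideas are borrowed. The tree is the Bruhat–Tits tree [S, Ch. II, §1], and closed walks in it are related to webs in [FKK]. A tripod is the lattice version of the three lines in a plane used in [JKS, §6] and [LY]. Proposition 1 is an analogue of Crawley-Boevey's formula [CB, Lemma 1], written with the invariant $\kappa$ of [JKS2]. The lifting argument in §6 is a concrete case of the classical construction of almost split sequences over orders by duality [RS]. We prove what we need from each of these.

## 2. Modules are chains of lattices

A *lattice* in a finite-dimensional $K$-space $V$ is the $Z$-span of a basis. The dual of a lattice $\Lambda$ is $\Lambda^*=\{\varphi\in V^*:\varphi(\Lambda)\subseteq Z\}$. Duality reverses inclusions and $\Lambda^{**}=\Lambda$. So it exchanges finite sums and intersections, and it preserves codimensions.

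A *chain* is a sequence $(M_i)_{i\in\mathbb Z}$ of lattices in $V$ with
$$tM_{i-1}\subseteq M_i\subseteq M_{i-1},\qquad M_{i+n}=t^kM_i. \tag{1}$$

Objects of $\mathrm{CM}(B)$ are the same as chains. Indeed, given $xy=yx=t$, the relation $x^k=y^{n-k}$ is equivalent to $y^n=t^k$. Unroll the cyclic quiver and use the maps $y$ to identify all the spaces $K\otimes_Z M_i$. Then $y$ becomes inclusion, $x$ becomes multiplication by $t$, and (1) holds. Conversely, a chain gives a module by identifying $M_i$ with $M_{i+n}$ through $t^k$.

Morphisms $M\to N$ are the $K$-linear maps that send each $M_i$ into $N_i$. Exactness is checked termwise, and $a_i=\dim M_{i-1}/M_i$.

The chains in $K$ are $L(h)=(t^{h(i)}Z)_i$, where $h$ increases in steps of $0$ or $1$ and $h(i+n)=h(i)+k$. We have $L(h)\cong L_I$ for the set of jumps $I=\{i:h(i)>h(i-1)\}$.

## 3. Counting self-extensions

**Proposition 1.** *Let $M$ have rank $r$ and class $a$, and put $\kappa=\dim \operatorname{End}_Z(M_0)/\operatorname{End}_B(M)$. Then*
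$$\dim\operatorname{Ext}^1_B(M,M)=\sum_{i=1}^n a_i(r-a_i)-2\kappa .$$

*Proof.* Consider the lattices $H_i=\operatorname{End}_Z(M_i)$ in $H=\operatorname{End}_K(V)$, and note that $H_n=H_0$. Put $D=\bigcap H_i=\operatorname{End}_B(M)$ and $S=\sum H_i$. Each $H_i$ is self-dual for the trace form. Hence $S=D^*$, and
$$\dim S/H_0=\dim H_0/D=\kappa .$$

After choosing a splitting over $K$, a self-extension of $M$ is a chain in $V\oplus V$ of the form
$$E_i=\{(w+f_iv,\ v):v,w\in M_i\},\qquad f_i\in H/H_i .$$
The linear structure of $\operatorname{Ext}^1$ is that of the sequences $(f_i)$. Changing the splitting adds the same element of $H$ to every $f_i$. We normalise $f_0=0$, which leaves the freedom of adding an element of $H_0$.

The condition $E_n=t^kE_0$ says that $f_n=0$. The inclusions in (1) say that $g=f_i-f_{i-1}$ satisfies
$$gM_i\subseteq M_{i-1},\qquad tgM_{i-1}\subseteq M_i .$$
Write $M_{i-1}=U\oplus W$ and $M_i=tU\oplus W$, with $U$ of rank $a_i$. In block form, $H_{i-1}$, $H_i$ and the set of such $g$ are respectively
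$$\begin{pmatrix}Z&Z\\Z&Z\end{pmatrix},\qquad
\begin{pmatrix}Z&tZ\\t^{-1}Z&Z\end{pmatrix},\qquad
\begin{pmatrix}Z&Z\\t^{-1}Z&Z\end{pmatrix}. \tag{2}$$
So the condition is $f_i-f_{i-1}\in H_{i-1}+H_i$. Given $f_{i-1}$, it leaves $\dim (H_{i-1}+H_i)/H_i=a_i(r-a_i)$ parameters for $f_i$.

Let $F$ be the space of sequences $(f_0=0,f_1,\dots,f_n)$ satisfying these $n$ conditions. Then $\dim F=\sum a_i(r-a_i)$, and $\operatorname{Ext}^1_B(M,M)$ is the middle homology of
$$H_0/D\xrightarrow{\ g\mapsto(g,\dots,g)\ }F\xrightarrow{\ f\mapsto f_n\ }S/H_0 .$$
The first map is injective. The second is surjective: given $g_i\in H_i$, take $f_i=g_1+\dots+g_i$. The formula follows. ∎

By rotating the labels, we may compute $\kappa$ at any $M_i$ in place of $M_0$.

## 4. Rank two modules are walks in a tree

Let $V$ have dimension two over $K$. Form the graph whose vertices are the lattices up to scalars, with an edge between $[\Lambda]$ and $[\Lambda']$ whenever $t\Lambda\subsetneq\Lambda'\subsetneq\Lambda$.

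A walk of length $d\ge1$ without backtracking is represented by lattices $\Lambda=\Lambda_0\supset\dots\supset\Lambda_d$, each of codimension one in the previous one, with $\Lambda_{c+1}\ne t\Lambda_{c-1}$. Then $\Lambda_c=\Lambda_{c+1}+t\Lambda_{c-1}$ for $0<c<d$, and so $\Lambda_1=\Lambda_d+t\Lambda$. Thus $\Lambda_d$ contains a vector $v\notin t\Lambda$. Comparing codimensions gives
$$\Lambda_c=Zv+t^c\Lambda\qquad(0\le c\le d). \tag{3}$$
In particular $[\Lambda_d]\neq[\Lambda]$, so the graph has no cycles. It is the Bruhat–Tits tree.

A rank two module $M$ gives a closed walk $[M_0],[M_1],\dots,[M_n]=[M_0]$. At step $i$ the walk *moves* along an edge if $a_i=1$, and it stays put if $a_i\in\{0,2\}$. Let $T(M)$ be the subtree it covers. Proposition 1 becomes
$$\dim\operatorname{Ext}^1_B(M,M)=\#\{\text{moves}\}-2\kappa. \tag{4}$$

Conversely, fix $a\in\{0,1,2\}^n$ with sum $2k$. Every closed walk that moves exactly when $a_i=1$ comes from a chain of class $a$, unique up to a scalar. To see this, choose $M_0$, and successively let $M_i$ be the representative of codimension $a_i$ in $M_{i-1}$. Then $M_n$ is a multiple of $M_0$ of codimension $2k$, so it equals $t^kM_0$.

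**Lemma 2.** *$M$ is decomposable if and only if $T(M)$ is a path (possibly a point).*

*Proof.* $M$ decomposes exactly when there is a basis $v,w$ of $V$ such that every $M_i$ has the form $t^bZv\oplus t^cZw$. The classes of all lattices of this form make up a doubly infinite path. By (3), every finite path lies in such a path: extend $v$ to a basis of $\Lambda$. ∎

A *tripod* is a finite tree with exactly three leaves. It consists of three *legs* joined at a *centre*. We say that $M$ *goes once round* $T$ if $T(M)=T$ and the walk crosses each edge exactly twice. A *tripod module* is one that goes once round a tripod.

Here is a standard model. Put
$$\Lambda=\{z\in Z^3:z_1+z_2+z_3=0\},\qquad v_1=(0,1,-1),\quad v_2=(-1,0,1),\quad v_3=(1,-1,0),$$
$$\Lambda_s(d)=\{z\in\Lambda:z_s\in t^dZ\}=Zv_s+t^d\Lambda\qquad(s=1,2,3).$$
Let $T(d_1,d_2,d_3)$ be the tree with vertices $[\Lambda_s(d)]$, $0\le d\le d_s$.

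**Lemma 3.** *Every tripod is carried to some $T(d_1,d_2,d_3)$ by a linear isomorphism, with its legs in any prescribed order.*

*Proof.* By (3), the legs are given by three vectors of the central lattice that are pairwise independent modulo $t$. The first two form a basis, and the third is a combination of them with unit coefficients. Rescale the vectors by units so that their sum is zero, and send them to $v_1,v_2,v_3$. ∎

**Lemma 4.** *If $M$ goes once round $T(d_1,d_2,d_3)$, where $d_s\ge0$, then $M$ is rigid.*

*Proof.* For $g\in\operatorname{End}_Z(\Lambda)$, let $\lambda_s(g)$ be the $s$-th coordinate of $gv_s$. Then $g\in\operatorname{End}_B(M)$ if and only if $\lambda_s(g)\in t^{d_s}Z$ for $s=1,2,3$.

Modulo $t$, the common kernel of the $\lambda_s$ consists of endomorphisms of a plane preserving three distinct lines, that is, of scalars. So $(\lambda_1,\lambda_2,\lambda_3):\operatorname{End}_Z(\Lambda)\to Z^3$ is surjective modulo $t$, and hence surjective. Therefore $\kappa=d_1+d_2+d_3$. The walk makes $2(d_1+d_2+d_3)$ moves, so (4) gives zero. ∎

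Filtrations of $M$ correspond to lines $Kv\subset V$, the submodule being $(M_i\cap Kv)_i$. In the standard model, take $v\in\Lambda\setminus t\Lambda$. At least two coordinates of $v$ are units. The line is *generic* when all three are, that is, when it avoids $v_1,v_2,v_3$ modulo $t$.

**Lemma 5.** *Let $M$ be a tripod module and $C=\{i:a_i=2\}$. Let $I$ consist of $C$ and the moves towards the centre, and let $J$ consist of $C$ and the moves away from it. Then $M$ has profile $I|J$, and $M$ has no filtration $J|I$.*

*Proof.* By additivity of the class, in any filtration $C$ lies in both labels and each move lies in exactly one. If the $s$-th coordinate of $v$ is a unit, then
$$t^c\Lambda_s(d)\cap Kv=t^{c+d}Zv .$$
An outward move on leg $s$ changes $(c,d)$ to $(c,d+1)$, so it belongs to the label of the submodule. An inward move changes $(c,d)$ to $(c+1,d-1)$, so it does not.

For a generic line this applies to all three legs and gives $I|J$. For any line it applies to at least two legs, which rules out $J|I$. ∎

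## 5. Proof of Theorem B

*The roots.* The reflections in the $\alpha_i$ generate all permutations of the coordinates. A root of degree two is positive, so $a=2\beta+\sum c_i\alpha_i$ with $c_i\ge0$. This gives $a_1\le2$ and $a_n\ge0$. Permuting coordinates, we get $0\le a_i\le2$ for all $i$. Hence
$$q(a)=8-\sum a_i(2-a_i)=8-\#\{i:a_i=1\}.$$
A real root has $q(a)=2$, so it has six ones and $k-3$ twos.

Conversely, the indicator vector $\gamma$ of $[1,k-3]\cup[k+1,k+3]$ is a permutation of $\beta$, and $(\gamma,\beta)=-1$. So $s_\beta\gamma=\gamma+\beta$ is a real root, and its permutations are all the vectors listed.

*The modules.* The walk of a module $M$ of class $a$ makes six moves. A closed walk in a tree crosses every edge an even number of times, so $T(M)$ has at most three edges. The only such tree that is not a path is the star with three edges. By Lemma 2, $M$ is indecomposable exactly when it goes once round such a star.

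The moves towards the centre are then either $i_1,i_3,i_5$ or $i_2,i_4,i_6$. Both cases occur, and an isomorphism cannot exchange them, since it carries walk to walk. By Lemma 3, each case determines the walk up to a linear isomorphism, and hence determines $M$. Lemma 4 gives rigidity, and Lemma 5 gives the statements about profiles and filtrations. ∎

## 6. Proof of Theorem A

Note that $k\le p\le n-2$. Define three functions on $0\le i\le n$ as follows, and extend them to $\mathbb Z$ by adding $k$ in each period:
$$f(i)=\max(1,\,i-n+k+1),$$
$$g(i)=\begin{cases}\max(0,\,i-p+k)&i\le p,\\ k&i>p,\end{cases}\qquad
h(i)=\begin{cases}\min(i,\,k-1)&i\le p,\\ k&i>p.\end{cases}$$
Then $L(h)\cong L_J$ is generated at the vertices $0$ and $p$. The chains $L(f)$ and $L(g)$ are the largest ones that agree with $tL(h)$ at $0$ and at $p$ respectively. Precisely, for a chain $N$ in $V$, a functional $\varphi\in V^*$ and a vector $v\in V$, the relations (1) give
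$$\begin{aligned}
\varphi\in\operatorname{Hom}(N,L(f))&\iff \varphi(N_0)\subseteq tZ,\\
\varphi\in\operatorname{Hom}(N,L(g))&\iff \varphi(t^{1-k}N_p)\subseteq tZ,\\
(1\mapsto v)\in\operatorname{Hom}(L(h),N)&\iff v\in N_0\cap t^{1-k}N_p.
\end{aligned}\tag{5}$$

**The sequence.** Let
$$E=\{(z_1,z_2,z_3)\in L(f)\oplus L(g)\oplus L(h):z_1+z_2+z_3=0\},$$
and let $\pi:E\to L(h)$ be the third projection.

We have $f\le h$ except at $i\equiv0$, where $f=h+1$. Likewise $g\le h$ except at $i\equiv p$, where $g=h+1$. So $\min(f,g)\le h$, and $\pi$ is surjective. Its kernel is $L(\max(f,g))$. The function $\max(f,g)$ equals $\max(1,i-p+k)$ on $[0,p]$ and equals $k$ on $[p,n-1]$, so its set of jumps is $I$. We obtain an exact sequence
$$0\to L_I\to E\xrightarrow{\ \pi\ }L_J\to0 .$$

**It is almost split.** A morphism $\varphi:N\to L(h)$ lifts to $E$ exactly when, as a functional, it is the sum of a morphism to $L(f)$ and a morphism to $L(g)$. By (5), this means that
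$$\varphi\in t\,N_0^*+t\,(t^{1-k}N_p)^*=t\,(N_0\cap t^{1-k}N_p)^* .$$
By the last line of (5), this says that $\varphi\psi\in tZ$ for every $\psi:L(h)\to N$. Since $\operatorname{End}L(h)=Z$, we conclude that $\varphi$ lifts if and only if it is not a split epimorphism. Both end terms have the local endomorphism ring $Z$, so the sequence is an Auslander–Reiten sequence.

**The middle term.** Because $z_1+z_2+z_3=0$, raising the smallest of $f(i),g(i),h(i)$ to the middle one does not change $E_i$. With $m=\min(j,k)-2$, this gives
$$E_i=\begin{cases}
\Lambda_1(1)&i=0,\\
t^{\max(1,\,i-p+k)}\,\Lambda_3\big(\min(i-1,\ p-1-i,\ m)\big)&0<i<p,\\
t^{k-1}\Lambda_2(1)&i=p,\\
t^k\Lambda&p<i<n.
\end{cases}$$
Since $2m\le p-2$, the module $E$ goes once round $T(1,1,m)$. It is rigid by Lemma 4. By Lemma 2, it is indecomposable exactly when $m\ge1$, that is, when $j,k\ge3$.

A generic line cuts out the submodule $L(\max(f,g,h))$. This function is $h$ raised by one at $0$ and at $p$, which moves the jumps $1$ and $p+1$ to $0$ and $p$. So the submodule is $L_Y$, and the quotient is $L_X$ by additivity of the class.

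If $m=0$, every $E_i$ splits along the basis $v_1,v_2$. Hence $E\cong L(\max(g,h))\oplus L(\max(f,h))$. In the first summand only the jump $p+1$ has moved, and in the second only the jump $1$. This is the stated decomposition.

**The syzygy.** On $-1\le i\le n-1$ put
$$u(i)=\min(i+1,\,k),\qquad u'(i)=\min\big(\max(1,\,i-p+k),\,k+1\big).$$
Then $L(u)\cong P_{-1}$ and $L(u')\cong P_{j-1}$. Also $\min(u,u')=\max(f,g)$ and $\max(u,u')=h+1$. The intersection and the sum of these two chains therefore give an exact sequence
$$0\to L_J\to P_{-1}\oplus P_{j-1}\to L_I\to0 .$$
As $L_J$ is indecomposable and not projective, $\Omega L_I\cong L_J$. ∎

## 7. Proof of Theorem C

Tripod modules are indecomposable and rigid by Lemmas 2–4.

Conversely, let $M$ be indecomposable of rank two. Suppose that $T(M)$ has $e$ edges and $s$ leaves, so that $s\ge3$ by Lemma 2. Deleting the leaves gives a tree $T'$ with $e-s$ edges, and we may assume that $[M_0]\in T'$. Let $O$ be the ring of endomorphisms of $V$ that preserve all lattices of $T'$. Build up $T'$ from $[M_0]$ one edge at a time. By (2), each edge imposes at most one linear condition, so $O$ has codimension at most $e-s$ in $\operatorname{End}_Z(M_0)$.

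Each leaf is represented by a lattice $\Gamma'$ with $t\Gamma\subset\Gamma'\subset\Gamma$ and $[\Gamma]\in T'$. Hence $tO\Gamma'\subseteq t\Gamma\subset\Gamma'$. So $\operatorname{End}_B(M)$ contains $Z\cdot1+tO$, which has codimension three in the rank four lattice $O$. Therefore $\kappa\le e-s+3$, and (4) gives
$$\dim\operatorname{Ext}^1_B(M,M)\ \ge\ \big(\#\{\text{moves}\}-2e\big)+2(s-3).$$
Both terms are nonnegative. If $M$ is rigid, both vanish, so $M$ is a tripod module.

There are $\binom n{2d}\binom{n-2d}{k-d}$ rank two classes with $2d$ ones. By Lemma 3, tripod modules of a given such class correspond to choices of the three moves that arrive at the centre. Number the moves $1,\dots,2d$. The only constraint is that the three chosen numbers have the same parity, so there are $2\binom d3$ choices. ∎

For example, $N_{3,9}=168$ and $N_{4,8}=112+8=120$, the totals found in [BBG].

## References

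[BB] K. Baur, D. Bogdanic, *Extensions between Cohen–Macaulay modules of Grassmannian cluster categories*, arXiv:1601.05943.

[BBG] K. Baur, D. Bogdanic, A. Garcia Elsener, *Cluster categories from Grassmannians and root combinatorics*, Nagoya Math. J. 240 (2020), 322–354. We cite the version arXiv:1807.05181.

[BBGL] K. Baur, D. Bogdanic, A. Garcia Elsener, J.-R. Li, *Rigid indecomposable modules in Grassmannian cluster categories*, arXiv:2011.09227.

[BBL] K. Baur, D. Bogdanic, J.-R. Li, *Construction of rank 2 indecomposable modules in Grassmannian cluster categories*, Adv. Stud. Pure Math. 88 (2023), 1–45.

[CB] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000), 1027–1037.

[FKK] B. Fontaine, J. Kamnitzer, G. Kuperberg, *Buildings, spiders, and geometric Satake*, arXiv:1103.3519.

[GLS] C. Geiss, B. Leclerc, J. Schröer, *Rigid modules over preprojective algebras*, Invent. Math. 165 (2006), 589–632.

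[JKS] B. T. Jensen, A. King, X. Su, *A categorification of Grassmannian cluster algebras*, Proc. Lond. Math. Soc. 113 (2016), 185–212.

[JKS2] B. T. Jensen, A. King, X. Su, *Categorification and the quantum Grassmannian*, arXiv:1904.07849.

[LY] I. Le, E. Yıldırım, *Cluster categorification of rank 2 webs*, arXiv:2402.14501.

[RS] K. W. Roggenkamp, J. W. Schmidt, *Almost split sequences for integral group rings and orders*, Comm. Algebra 4 (1976), 893–917.

[S] J.-P. Serre, *Trees*, Springer, 1980.
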